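# Short proofs for periodic colourings and orientations of infinite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abrishami, Esperet, Giocanti, Hamann, Knappe and Möller proved that Thompson's group $V$ has a Cayley graph with no periodic orientation and no non-constant periodic colouring. Their proof rests on the simplicity of $V$ and on a rigidity theorem of Leemann and de la Salle. We give a self-contained proof that uses neither. Our graph is explicit and 6-regular: it consists of snub cubes joined by a perfect matching. We also give short proofs of their other main results, on treewidth 2 and on two-ended graphs.

## 1. Introduction

All graphs are simple and locally finite, and colourings are vertex colourings. A graph is *quasi-transitive* if its automorphism group has finitely many orbits on vertices. A colouring or orientation is *periodic* if the group of automorphisms preserving it has finitely many orbits on vertices. A periodic proper colouring gives a periodic orientation: order the colours and direct each edge towards the larger one.

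Esperet, Giocanti and Legrand-Duchesne [6] asked whether every quasi-transitive graph has a periodic proper colouring, or at least a periodic orientation. Abrishami et al. [1] answered both questions in the negative. Their main results are the following.

**Theorem A** ([1, Corollary 3.5]). *Thompson's group $V$ has a Cayley graph, with respect to a finite generating set, that has no periodic orientation and in which every periodic colouring is constant.*

**Theorem B** ([1, Sections 4.1 and 4.3]).

1. *There is a connected quasi-transitive planar perfect graph of treewidth 2 with no periodic orientation, and hence no periodic proper colouring.*
2. *There is a connected 3-chromatic graph with a periodic proper 4-colouring but no periodic proper 3-colouring.*

**Theorem C** ([1, Section 5]). *Let $G$ be quasi-transitive. Suppose that $G$ is connected and two-ended, or that $G$ has bounded pathwidth. Then $G$ has a periodic proper colouring with $\chi(G)$ colours, and hence a periodic orientation.*

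### Previous proofs

As recounted in [1], the first counterexample is due to Hamann and Möller, and Norin and Przytycki showed that it can be taken to be a Cayley graph. The proof of Theorem A in [1] imports three results:

- the simplicity of $V$ (see [4]);
- the generators from a presentation of $V$ by Bleak and Quick [2];
- a theorem of Leemann and de la Salle [8, Corollary 11], which enlarges these three generators until the Cayley graph has no automorphisms other than translations. Its bound in this case is 414 generators.

A variant in [1] avoids the last result by attaching gadgets. It does not prove Theorem A, since the resulting graphs are not Cayley graphs and do have non-constant periodic colourings.

For Cayley graphs, Theorem C follows from work of Carroll and Penland [5]. The general proof in [1] first constructs a translation by a case analysis on separations, following Jung [7]. It then passes to a power of the translation and glues colourings of overlapping pieces.

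Waite [10] has since shown that one-ended planar quasi-transitive graphs have periodic proper colourings. I know of no proofs of Theorems A–C other than those in [1].

### What is new

The main contribution is the proof of Theorem A in Section 2. It uses only the definition of $V$, and it gives an explicit graph of degree 6. The rigidity theorem is replaced by ten multiplications in $\mathrm{Sym}(4)$. Simplicity is replaced by the fact that the $m$-th power of a $2m$-cycle is a product of $m$ disjoint transpositions.

For Theorem C we keep the cut-and-repeat idea of [1]. However, a single use of the pigeonhole principle produces both the translation and the matching colours, so no separate translation lemma or case analysis is needed. The pieces we repeat are disjoint, so there are no overlaps to check.

For Theorem B the mechanism is that of [1], and the gain is modest. The first graph has three vertices per tree node instead of six, and we do not use the classification of tree automorphisms.

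No result from the literature is used in the proofs, apart from König's lemma.

## 2. The Cayley graph: proof of Theorem A

Call two finite binary words *incomparable* if neither is a prefix of the other. For incomparable $u,v$, the *swap* $(u\;\,v)$ is the permutation of $\{0,1\}^{\mathbb N}$ that exchanges $u\xi$ and $v\xi$ for every infinite sequence $\xi$, and fixes all other sequences. Thompson's group $V$ is the group generated by all swaps. (This is the description used in [2, Section 2.1]; see also [3, Lemma 12.2].)

Any permutation of finitely many pairwise incomparable words thus defines an element of $V$, which we write in cycle notation. We compose from right to left, and $e$ denotes the identity. Put
$$a=(00\;\,01),\qquad b=(01\;\,10\;\,11),\qquad c=(1\;\,00),\qquad d=ab .$$
Here $a,b,c$ are the generators of Bleak and Quick [2].

**The graph.** Let $G$ have vertex set $V$, with $x$ adjacent to $xs$ for every $s$ in
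$$S=\{a,\ b,\ b^{-1},\ c,\ d,\ d^{-1}\}.$$
The group $V$ acts on $G$ by left multiplication.

The subgroup $A=\langle a,b\rangle$ is the symmetric group on the four words of length 2. We have $c\notin A$, because elements of $A$ never change the third digit of a sequence, whereas $c(0010\xi)=110\xi$.

**Lemma 1.** *The elements $a,b,c$ generate $V$. Hence $G$ is a Cayley graph of $V$.*

*Proof.* Since $(u\;\,v)=(u0\;\,v0)(u1\;\,v1)$, it suffices to generate the swaps $(u\;\,v)$ with $|u|,|v|\ge2$. We use induction on $|u|+|v|$. If both lengths are 2, the swap lies in $A$.

Otherwise, say $|u|\ge3$. After conjugating by an element of $A$, we may assume that $u$ begins with $00$ and that $v$ begins with $00$ or $01$. Note that $v\ne00$, since $v$ is not a prefix of $u$. Now conjugate by $c$. This replaces an initial $00$ by $1$, and leaves a word beginning with $01$ unchanged. Both words still have length at least 2, and their total length has decreased. ∎

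**Lemma 2.** *The group $V$ has no proper subgroup of finite index.*

*Proof.* Suppose that $H$ has finite index $k\ge2$, and put $m=k!$. For every $g\in V$, two of the cosets $H,Hg,\dots,Hg^k$ coincide. So $g^j\in H$ for some $1\le j\le k$, and therefore $g^m\in H$.

Let $w_1,\dots,w_m$ be the words $1,\ 01,\ \dots,\ 0^{m-2}1,\ 0^{m-1}$. Every infinite sequence begins with exactly one of them. Hence every swap is an $m$-th power:
$$(u\;\,v)=(uw_1\;\cdots\;uw_m\;\;vw_1\;\cdots\;vw_m)^m .$$
So $H$ contains all swaps, a contradiction. ∎

The next lemma uses the standard method of inspecting the neighbourhood of a vertex (see the introduction of [8]).

**Lemma 3.** *Every automorphism of $G$ is left multiplication by an element of $V$.*

*Proof.* We first show that the neighbours of any vertex $x$ induce a path and an isolated vertex:
$$xd\;-\;xa\;-\;xb\;-\;xb^{-1}\;-\;xd^{-1},\qquad\qquad xc. \tag{1}$$

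Two neighbours $xs$ and $xt$ are adjacent exactly when $s^{-1}t\in S$. If $s\in S\setminus\{c\}$, then $s^{-1}c$ is neither in $A$ nor equal to $c$. So $xc$ is isolated.

For the remaining pairs, rename $00,01,10,11$ as $1,2,3,4$. Then $a=(12)$, $b=(234)$ and $d=(1234)$. The ten products $s^{-1}t$ are as follows.

| | $t=a$ | $t=b$ | $t=b^{-1}$ | $t=d^{-1}$ |
|---|---|---|---|---|
| $s=d$ | $b^{-1}$ | $(14)$ | $(1423)$ | $(13)(24)$ |
| $s=a$ | | $d$ | $(1243)$ | $(143)$ |
| $s=b$ | | | $b$ | $(1342)$ |
| $s=b^{-1}$ | | | | $a$ |

Exactly the four diagonal entries lie in $S$. This proves (1).

Let $\varphi$ be an automorphism. In (1), $xc$ is the isolated vertex and $xb$ is the middle of the path. Therefore
$$\varphi(xc)=\varphi(x)c\quad\text{and}\quad\varphi(xb)=\varphi(x)b\qquad\text{for all }x.$$
As $b^{-1}=b^2$, we also have $\varphi(xb^{-1})=\varphi(x)b^{-1}$. The only neighbour of $xb$ on the path besides $xb^{-1}$ is $xa$, so $\varphi(xa)=\varphi(x)a$. Lemma 1 now gives $\varphi(x)=\varphi(e)x$ for all $x$. ∎

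**Proof of Theorem A.** Let $H$ be the group of automorphisms preserving a periodic colouring or orientation of $G$. By Lemma 3, $H$ is a subgroup of $V$, and its orbits are the cosets $Hx$. There are finitely many, so $H=V$ by Lemma 2.

Since $V$ is transitive on vertices, it preserves only constant colourings. Since $c$ exchanges the adjacent vertices $e$ and $c$, the group $V$ preserves no orientation. ∎

*Remark.* Each coset $xA$ induces the graph of the snub cube, and the edges $\{x,xc\}$ form a perfect matching joining these snub cubes. Lemma 3 reflects the classical fact that the snub cube has no mirror symmetry.

## 3. Tree-like examples: proof of Theorem B

Direct the edges of the 3-regular tree towards a fixed end, and call its vertices *nodes*. Each node $v$ has a parent $p(v)$, two children, and a sibling $\bar v$, the other child of $p(v)$.

Let $\Gamma$ be the group of permutations of the nodes that commute with $p$. It is transitive, because from every node $v$ one sees the same picture: a full binary tree below $v$, and a ray $p(v),p^2(v),\dots$ with one further full binary tree hanging from each of its nodes.

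The next lemma is the idea of [1, Claim 4.2].

**Lemma 4.** *If $H\le\Gamma$ has finitely many orbits, then some element of $H$ exchanges two siblings.*

*Proof.* Choose $n$ with $2^n$ larger than the number of orbits. Among the $2^n$ nodes that lie $n$ generations below a given node, there are $u\ne v$ with $hu=v$ for some $h\in H$. Take the largest $i$ with $p^i(u)\ne p^i(v)$. These two nodes are siblings, and $h$ maps the first to the second. Since $h$ preserves the sibling relation, it exchanges them. ∎

Form a tree $T$ with three vertices $v,v',v''$ for each node $v$, by joining $v'$ to $v$, to $v''$, and to the two children of $v$. We build two graphs from $T$.

- In $G_1$, join every two siblings by an edge.
- In $G_2$, add a new triangle $\alpha_v\beta_v\gamma_v$ for every node $v$. Join $\alpha_v$ and $\beta_v$ to $v$, and join $\gamma_v$ to $\bar v$.

The group $\Gamma$ acts on both graphs with finitely many orbits.

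Conversely, every automorphism of either graph induces an element of $\Gamma$, because the nodes and the map $p$ can be read off the graph. In $G_1$ the nodes are the vertices of degree 3, and siblings are adjacent nodes. In $G_2$ the nodes are the vertices of degree 5, and siblings are nodes attached to the same triangle of degree-3 vertices. In both graphs, $p(v)'$ is the only common neighbour of $v$ and $\bar v$, and $p(v)$ is the third node adjacent to it.

By Lemma 4, every periodic colouring or orientation of either graph is therefore preserved by an automorphism that exchanges two siblings.

**Part 1.** In $G_1$ such an automorphism reverses an edge, so there is no periodic orientation. The blocks of $G_1$ are edges and triangles, so $G_1$ is planar, perfect and of treewidth 2.

**Part 2.** In a proper 3-colouring of $G_2$, the vertex $\gamma_v$ has the colour of $v$. So siblings have different colours, and the colouring is not periodic.

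A proper 3-colouring does exist. Colour each pair of siblings with 1 and 2, each $v'$ with 3 and each $v''$ with 1. Give $\gamma_v$ the colour of $v$, and give $\alpha_v,\beta_v$ the other two colours.

Finally, colouring $v,v',v'',\alpha_v,\beta_v,\gamma_v$ with $1,2,1,2,3,4$ respectively gives a proper 4-colouring preserved by $\Gamma$. ∎

## 4. Two ends: proof of Theorem C

Let $K$ be a finite set of vertices in a connected graph $G$. Then $G-K$ has finitely many components, and each infinite one contains a ray, by König's lemma. Every end *lives in* exactly one component, the one containing tails of its rays. We identify components with their vertex sets.

**Proposition 5.** *Let $G$ be connected and quasi-transitive, with at least two but only finitely many ends. Then $G$ has a periodic proper colouring with $\chi(G)$ colours.*

*Proof.* The degrees are bounded, so $\chi(G)$ is finite. Fix a proper colouring $f$ with $\chi(G)$ colours. Fix a finite connected set $K$ such that some two ends live in different components of $G-K$.

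*Pigeonhole.* Some orbit is infinite and all balls are finite, so there are automorphisms $g_1,g_2,\dots$ with the sets $g_iK$ pairwise disjoint. Two of them, $g_i$ and $g_j$, permute the ends in the same way and satisfy $f\circ g_i=f\circ g_j$ on $K$. Put $g=g_i^{-1}g_j$ and replace $f$ by $f\circ g_i$. Then
$$g\text{ fixes every end},\qquad gK\cap K=\emptyset,\qquad f(gx)=f(x)\ \text{ for all }x\in K. \tag{2}$$

*Cut.* Let $L$ and $R$ be the components of $G-K$ containing $g^{-1}K$ and $gK$ respectively. The graph $G-R$ is connected, avoids $gK$, and contains $K\subseteq gL$. So it lies within the component $gL$ of $G-gK$. Some end lives outside $R$. It lives in $gL$, and hence in $L$, since $g$ fixes it. Thus $L\ne R$, and $L\cup K\subseteq gL$.

Consequently, for every $n\in\mathbb Z$, the set $g^{n+1}L$ contains $g^nL$ and all its neighbours. As $G$ is connected, each vertex lies in $g^nL$ and outside $g^{-n}L$ for large $n$. Put $D=gL\setminus L$. Then the sets $g^nD$, $n\in\mathbb Z$, partition the vertices, and every edge lies within one of them or joins two consecutive ones.

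The set $D$ is finite. Indeed, each component of $G-(K\cup gK)$ is contained in $D$ or disjoint from it. If $D$ were infinite, it would therefore contain a ray. The end of this ray would live in $gL$ but not in $L$, contrary to (2).

*Repeat.* Define $\tilde f(g^nx)=f(x)$ for $x\in D$ and $n\in\mathbb Z$. This colouring is preserved by $\langle g\rangle$, which has $|D|$ orbits, so it is periodic.

To see that it is proper, it suffices to consider an edge $uv$ with $u\in D$ and $v\in D\cup gD$. If $v\in gD$, then $v$ lies outside $gL$ and has a neighbour in $gL$. So $v\in gK$, and (2) gives $\tilde f(v)=f(g^{-1}v)=f(v)$. In either case, $\tilde f(u)=f(u)\ne f(v)=\tilde f(v)$. ∎

This proves Theorem C for two-ended graphs, which is [1, Theorem 5.4].

### Bounded pathwidth

The passage from bounded pathwidth to ends is standard, and [1] uses it without proof. We include it for completeness. The count of bonds below is due to Thomassen and Woess [9].

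**Lemma 6.** *An infinite connected quasi-transitive graph $G$ of bounded pathwidth has at least two but only finitely many ends.*

*Proof.* Take a path-decomposition $(X_i)_{i\in\mathbb Z}$ with bags of size at most $k$, allowing empty bags. The indices of the bags met by a ray form an infinite interval, so every ray meets $X_{-n}\cup X_n$ for all large $n$. Hence there are at most $2k$ disjoint rays, and so at most $2k$ ends.

A *bond* of a connected graph is the set of edges between the two sides of a partition of its vertices into two non-empty connected sets. In any connected graph, an edge $\varepsilon$ lies in only finitely many bonds of size at most $m$. This is clear if $m\le1$ or if $\varepsilon$ is a bridge. Otherwise fix a cycle through $\varepsilon$. Deleting $\varepsilon$ turns each such bond into a smaller bond of the remaining graph, containing another edge of that cycle. Induction on $m$ proves the claim.

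As $G$ has finitely many orbits of edges, it therefore has finitely many orbits of bonds of size at most $m$. In particular, the finite sides of these bonds have bounded size. We take $m=2k\Delta$, where $\Delta$ is the maximum degree.

Let $F_n=X_{-n}\cup\dots\cup X_n$. Every edge leaving $F_n$ has an endpoint in $X_{-n}\cup X_n$, so there are at most $m$ such edges. Fix a vertex $o$. For large $n$, let $B_n$ be the component of $G[F_n]$ containing $o$, and let $C_n$ be an infinite component of $G-B_n$. Then $C_n$ is one side of a bond of size at most $m$, whose other side contains $B_n$.

Since $|B_n|\to\infty$, both sides are infinite for large $n$. Each side then contains a ray, and these rays belong to different ends. ∎

Finally, let $G$ be any quasi-transitive graph of bounded pathwidth. Its components are quasi-transitive, have bounded pathwidth, and fall into finitely many isomorphism types. Each has a periodic proper colouring with colours from $\{1,\dots,\chi(G)\}$. This is trivial for finite components, and follows from Lemma 6 and Proposition 5 for infinite ones. Colour one component of each type in this way, and copy the colouring to the other components of that type. The resulting proper colouring is periodic, which completes the proof of Theorem C. ∎

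## References

1. T. Abrishami, L. Esperet, U. Giocanti, M. Hamann, P. Knappe and R. G. Möller, *Periodic colorings and orientations in infinite graphs*, arXiv:2411.01951.
2. C. Bleak and M. Quick, *The infinite simple group V of Richard J. Thompson: presentations by permutations*, Groups Geom. Dyn. 11 (2017), 1401–1436.
3. M. G. Brin, *Higher dimensional Thompson groups*, Geom. Dedicata 108 (2004), 163–192.
4. J. W. Cannon, W. J. Floyd and W. R. Parry, *Introductory notes on Richard Thompson's groups*, Enseign. Math. 42 (1996), 215–256.
5. D. Carroll and A. Penland, *Periodic points on shifts of finite type and commensurability invariants of groups*, New York J. Math. 21 (2015), 811–822.
6. L. Esperet, U. Giocanti and C. Legrand-Duchesne, *The structure of quasi-transitive graphs avoiding a minor with applications to the domino problem*, arXiv:2304.01823.
7. H. A. Jung, *A note on fragments of infinite graphs*, Combinatorica 1 (1981), 285–288.
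8. P.-H. Leemann and M. de la Salle, *Cayley graphs with few automorphisms*, J. Algebraic Combin. 53 (2021); arXiv:1812.02199.
9. C. Thomassen and W. Woess, *Vertex-transitive graphs and accessibility*, J. Combin. Theory Ser. B 58 (1993), 248–268.
10. L. Waite, *Planar 1-ended graphs can be periodically coloured*, arXiv:2604.22705.
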